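\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\Fp}{\mathbf{F}}
\newcommand{\Ee}{\mathbf{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\Oc}{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof that the Jouve--Kowalski--Zywina polynomial has
  Galois group $W(\Ee_8)$}
\author{Claude}
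\date{Autonomous unpublished manuscript}

\begin{abstract}
  Jouve, Kowalski and Zywina gave an explicit polynomial of degree
  $240$ with Galois group $W(\Ee_8)$. We reprove their theorem by
  showing, with Minkowski's theorem, that the Galois group is
  generated by reflections. A count of roots modulo $5$ then
  identifies it. The proof uses neither the maximal subgroups of
  $W(\Ee_8)$ nor any machine factorization of polynomials.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short determination of the Galois group of a
polynomial found by Jouve, Kowalski and Zywina~\cite{jkz}. Their
polynomial realizes the Weyl group $W(\Ee_8)$ explicitly over $\Qq$.
Other realizations come from Mordell--Weil lattices and del Pezzo
surfaces (see Shioda~\cite{shioda}, and V\'arilly-Alvarado and
Zywina~\cite{vz}).

Let $\g$ be the split simple Lie algebra of type $\Ee_8$ over $\Qq$,
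with Chevalley generators $e_i$, $f_i$, $h_i$ ($1\leq i\leq 8$), so
that $[e_i,f_j]=\delta_{ij}h_i$ and $[h_i,e_i]=2e_i$. Put
$$
x_i=\exp(\ad e_i),\qquad y_i=\exp(\ad f_i),\qquad
g=x_1\cdots x_8\,y_1\cdots y_8 .
$$
The monic integral polynomials $P$ and $Q$ of~\cite[\S 3,
App.~A]{jkz}, of degrees $240$ and $120$, are defined by
\begin{equation}\label{eq-def}
\det(T-g)=(T-1)^8P(T),\qquad P(T)=T^{120}Q(T+T^{-1}),
\end{equation}
and the table in~\cite[App.~B]{jkz} lists the coefficients of $Q$.

\begin{theorem}[Jouve--Kowalski--Zywina]\label{th-main}
  Let $K$ be the splitting field of $P$ over $\Qq$. Then
  $\Gal(K/\Qq)\simeq W(\Ee_8)$.
\end{theorem}

The proof in~\cite{jkz} embeds the Galois group in $W(\Ee_8)$, finds
two Frobenius classes by factoring $P$ modulo $7$ and $11$, and tests
them against the nine classes of maximal subgroups of $W(\Ee_8)$. The
last step needs \textsf{Magma} or the Atlas of Finite Groups, and the
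authors raise the question of doing without that list. The criterion
of~\cite[Prop.~3.1]{vz} and the recent monodromy computation of
Wachs~\cite[Th.~B]{wachs} also rest on lists of maximal subgroups.

We use inertia groups in place of Frobenius elements. The model is
Osada's treatment of trinomials~\cite{osada} (see
also~\cite[\S 4.4]{serre}), where each non-trivial inertia group is
generated by a transposition, and the inertia groups generate the
Galois group by Minkowski's theorem. Here reflections take the place
of transpositions, and the only condition to check is that $Q(2)$ and
$Q'(2)$ are coprime. The Galois group is then the Weyl group of a
subsystem of $\Ee_8$. Since $K$ has at most one quadratic subfield,
this subsystem is irreducible, and the shape of $P$ modulo $2$ forces
it to be all of $\Ee_8$.

The numerical input is the following. The only odd coefficients in the
table are those of degrees $0$, $64$, $96$, $112$ and $120$, so that
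\begin{equation}\label{eq-parity}
Q(X)\equiv (X^{15}+X^{14}+X^{12}+X^8+1)^8 \pmod 2 .
\end{equation}
Evaluating by Horner's rule (see the Appendix) gives
\begin{equation}\label{eq-values}
Q(2)=pq,\qquad p\nmid Q'(2),\qquad q\nmid Q'(2),
\end{equation}
where $p=1103$ and $q=202992518210175167$ are primes, both congruent
to $3$ modulo $4$.

\begin{remark}
  Given the table, \eqref{eq-parity} is read off from last digits and
  \eqref{eq-values} can be checked by hand. Two machine results are
  used without being recomputed. One is the table itself, that is, the
  expansion of the determinant~\eqref{eq-def}. The other is the
  primality of $q$, a routine test; $p$ and $q$ are the two ramified
  primes recorded in~\cite[Rem.~1.2]{jkz}. No lemma or proposition
  of~\cite{jkz} is used.
\end{remark}

\textbf{Notation.} We take $K\subset\Qb\subset\Cc$, and write
$G=\Gal(K/\Qq)$ and $\Oc$ for the ring of integers of $K$. For a root
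system $R$ of type $\Ee_8$, we write $W$ for its Weyl group,
$s_\alpha$ for the reflection in $\alpha\in R$, and $\Lambda$ for the
root lattice, with $(\alpha,\alpha)=2$ for $\alpha\in R$. Recall that
$\Lambda$ is unimodular, and that every automorphism of $\Lambda$
preserving $R$ lies in $W$, because the Dynkin diagram has no symmetry
\cite[Ch.~VI, \S 4.10]{bourbaki}.

\section{The Galois group as a subgroup of $W(\Ee_8)$}

It is observed in~\cite[Rem.~1.2]{jkz} that $K$ is totally real. We
begin with a direct reason for this, which also shows that $g$ is
semisimple.

\begin{lemma}\label{lm-positive}
  The operator $g$ is diagonalizable over $\Rr$, with positive
  eigenvalues. In particular, $K\subset\Rr$.
\end{lemma}

\begin{proof}
  The space $\g\otimes\Rr$ carries a Euclidean inner product for which
  $\ad f_i$ is the adjoint of $\ad e_i$, namely $-\kappa(X,\omega Y)$,
  where $\kappa$ is the Killing form and $\omega$ is the Cartan
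  involution $e_i\mapsto -f_i$, $f_i\mapsto -e_i$. Hence each
  $m_i=x_iy_i=x_ix_i^*$ is symmetric and positive definite. Since
  $y_i$ commutes with $x_j$ for $j\neq i$, we have $g=m_1\cdots m_8$.
  Moreover, $m_i$ and $m_j$ commute unless $i$ and $j$ are adjacent in
  the Dynkin diagram.

  We now argue as for Coxeter elements. If group elements are indexed
  by the vertices of a tree, and non-adjacent ones commute, then the
  conjugacy class of their product does not depend on the order of the
  factors~\cite[Ch.~V, \S 6.1, Lemma~1]{bourbaki}. Colour the diagram
  with two colours, adjacent vertices receiving different colours.
  Then $g$ is conjugate to $AB$, where $A$ and $B$ are the products of
  the $m_i$ of each colour. As products of commuting positive definite
  operators, $A$ and $B$ are symmetric and positive definite. So is
  $A^{1/2}BA^{1/2}$, which is conjugate to $AB$.
\end{proof}

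The next statement corresponds to~\cite[Prop.~2.2]{jkz}. We derive it
from the usual Galois action on the roots of a rational Cartan
subalgebra, and we do not need to know that $P$ is separable.

\begin{proposition}\label{pr-embed}
  There exist a root system $R$ of type $\Ee_8$, a homomorphism
  $\chi\colon\Lambda\to\Oc^\times$, and an embedding $G\subset W$ such
  that
  \begin{equation}\label{eq-chi}
  P(T)=\prod_{\alpha\in R}(T-\chi(\alpha)),\qquad
  \chi(\sigma\lambda)=\sigma(\chi(\lambda))
  \quad(\sigma\in G,\ \lambda\in\Lambda).
  \end{equation}
\end{proposition}

\begin{proof}
  By Lemma~\ref{lm-positive}, $g$ is a semisimple element of the
  connected adjoint group of $\g\otimes\Qb$, so it lies in a maximal
  torus~\cite[Th.~6.4.5]{springer}. Let
  $\g\otimes\Qb=\h\oplus\bigoplus_{\alpha\in R}\g_\alpha$ be the
  associated root decomposition, and let
  $\chi\colon\Lambda\to\Qb^\times$ be evaluation of characters at $g$.
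  Then $g$ is the identity on $\h$ and multiplies the line $\g_\alpha$
  by $\chi(\alpha)$. This gives the formula for $P$. Both
  $\chi(\alpha)$ and its inverse $\chi(-\alpha)$ are zeros of $P$, so
  $\chi$ takes values in $\Oc^\times$.

  Since $P(1)=Q(2)\neq 0$, we have $\h=\ker(g-1)$. Thus $\h$ is stable
  under every $\sigma\in\Gal(\Qb/\Qq)$, and $\sigma$ maps $\g_\alpha$
  to $\g_{\sigma\alpha}$, where $\sigma\alpha$ is the linear form
  $\sigma\circ\alpha\circ\sigma^{-1}$ on $\h$. This action is additive
  and preserves $R$, so it defines a homomorphism
  $\Gal(\Qb/\Qq)\to W$. As $\sigma$ commutes with $g$, we have
  $\chi(\sigma\alpha)=\sigma(\chi(\alpha))$.

  It remains to see that the kernel is $\Gal(\Qb/K)$. If $\sigma$
  fixes every root, it fixes every $\chi(\alpha)$. Conversely, if
  $\sigma$ fixes every $\chi(\alpha)$, it preserves the set
  $\{\alpha\in R\mid \log\chi(\alpha)>0\}$. This is a system of
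  positive roots, because the real linear form $\log\chi$ vanishes on
  no root. The only element of $W$ preserving such a system is the
  identity.
\end{proof}

\section{Reduction modulo primes}

The prime $2$ restricts the orbits of $G$ on the roots.

\begin{lemma}\label{lm-five}
  If $S\subset R$ is stable under $G$, then $5$ divides $|S|$.
\end{lemma}

\begin{proof}
  With $X=T+T^{-1}$, the polynomial
  $T^{15}(X^{15}+X^{14}+X^{12}+X^8+1)$ is congruent modulo $2$ to
  $$
  (1+T^2)^{15}+T(1+T^4)^7+T^3(1+T^8)^3+T^7(1+T^{16})+T^{15}
  \equiv 1+T+\cdots+T^{30}.
  $$
  By~\eqref{eq-parity}, $P$ is therefore congruent to the eighth power
  of the cyclotomic polynomial $\Phi_{31}$. Since $2$ has order $5$
  modulo $31$, every irreducible factor of $P$ in $\Fp_2[T]$ has
  degree $5$. By~\eqref{eq-chi}, $\prod_{\alpha\in S}(T-\chi(\alpha))$
  is a monic divisor of $P$ in $\Zz[T]$, so its degree is a multiple
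  of $5$.
\end{proof}

To control inertia we use the following classical fact, which
underlies Steinberg's theorem on the connectedness of
centralizers~\cite{steinberg}.

\begin{lemma}\label{lm-stab}
  Let $\psi$ be a homomorphism from $\Lambda$ to a finite cyclic
  group. If $w\in W$ satisfies $\psi\circ w=\psi$, then $w$ is a
  product of reflections $s_\alpha$ with $\alpha\in R\cap\ker\psi$.
\end{lemma}

\begin{proof}
  Embed the cyclic group in $\Rr/\Zz$, and choose
  $v\in\Lambda\otimes\Rr$ with $\psi(\lambda)=(v,\lambda)\bmod\Zz$.
  Since $\Lambda$ is unimodular, the hypothesis says that $\mu=v-wv$
  lies in $\Lambda$. So the map $z\mapsto wz+\mu$ belongs to the
  affine Weyl group $\Lambda\rtimes W$ and fixes $v$. The stabilizer
  of a point in this group is generated by the reflections in those
  hyperplanes $(z,\alpha)=k$, with $\alpha\in R$ and $k\in\Zz$, which
  contain the point~\cite[Ch.~V, \S 3.3, Prop.~2; Ch.~VI,
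  \S 2.1]{bourbaki}. Taking linear parts gives the result.
\end{proof}

\begin{proposition}\label{pr-refl}
  The field $K$ is unramified outside $\{p,q\}$, and $G$ is generated
  by reflections $s_\alpha$.
\end{proposition}

\begin{proof}
  Let $\lf$ be a prime of $\Oc$ above a prime number $\ell$, let
  $I\subset G$ be its inertia group, and let
  $\psi\colon\Lambda\to(\Oc/\lf)^\times$ be the reduction of $\chi$.
  Every $\sigma\in I$ acts trivially on $\Oc/\lf$, so
  $\psi\circ\sigma=\psi$ by~\eqref{eq-chi}. By Lemma~\ref{lm-stab},
  $I$ lies in the group generated by the $s_\alpha$ with
  $\psi(\alpha)=1$. Now
  $$
  Q(X)=\prod_{\{\pm\alpha\}\subset R}
  \bigl(X-\chi(\alpha)-\chi(\alpha)^{-1}\bigr),
  $$
  and each pair $\pm\alpha$ with $\psi(\alpha)=1$ contributes a factor
  $X-2$ modulo $\lf$. By~\eqref{eq-values}, there is no such pair if
  $\ell\notin\{p,q\}$, and at most one if $\ell\in\{p,q\}$. In the
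  first case $I$ is trivial. In the second it is trivial or of the
  form $\{1,s_\alpha\}$.

  Finally, the inertia groups generate $G$: their common fixed field
  is unramified at every prime, hence equal to $\Qq$ by Minkowski's
  theorem.
\end{proof}

\section{Identification of the Galois group}

\begin{proof}[Proof of Theorem~\ref{th-main}]
  Let $S=\{\alpha\in R\mid s_\alpha\in G\}$. This set is stable under
  $G$, so it is a root system in its span, with all roots of the same
  length. By Proposition~\ref{pr-refl}, its Weyl group is $G$. We must
  show that $S=R$.

  First, $S$ has rank $8$. Otherwise some vector $v\neq 0$ is
  orthogonal to $S$. Choose simple roots $\alpha_1,\ldots,\alpha_8$ of
  $R$ with all $(v,\alpha_j)\geq 0$, and an index $i$ with
  $(v,\alpha_i)>0$. Then $S$ lies in the subsystem $R_i$ spanned by
  the $\alpha_j$ with $j\neq i$, so $R_i$ is stable under $G$.
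  Deleting each vertex of the Dynkin diagram in turn, we find the
  possibilities
  $$
  \setlength{\arraycolsep}{4pt}
  \begin{array}{c|cccccccc}
  R_i & D_7 & A_7 & A_1{+}A_6 & A_1{+}A_2{+}A_4 & A_4{+}A_3
      & D_5{+}A_2 & E_6{+}A_1 & E_7\\ \hline
  |R_i| & 84 & 56 & 44 & 28 & 32 & 46 & 74 & 126
  \end{array}
  $$
  None of these numbers is divisible by $5$, contrary to
  Lemma~\ref{lm-five}.

  Next, $S$ is irreducible. Otherwise $G$ is a product of two
  non-trivial Weyl groups, whose sign characters define two distinct
  quadratic subfields of $K$. But a quadratic subfield of $K$ is real
  (Lemma~\ref{lm-positive}) and unramified outside $\{p,q\}$
  (Proposition~\ref{pr-refl}). Its discriminant is thus one of $p$,
  $q$, $pq$, and is congruent to $1$ modulo $4$. Only $pq$ qualifies.

  So $S$ is of type $A_8$, $D_8$ or $E_8$, and has $72$, $112$ or
  $240$ elements. By Lemma~\ref{lm-five}, $|S|=240$. Hence $S=R$ and
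  $G=W$.
\end{proof}

\begin{remark}
  If one accepts a machine check that $P$ is irreducible, as is done
  in~\cite[\S 3]{jkz}, the proof ends at Proposition~\ref{pr-refl}.
  Indeed $G$ is then transitive on $R$ and contains one reflection, so
  it contains all of them. This variant needs neither
  Lemma~\ref{lm-five} nor the primality of $q$, since generation by
  reflections used only that $Q(2)$ and $Q'(2)$ are coprime. In the
  proof given above, the irreducibility of $P$ is not an input.
\end{remark}

\section*{Appendix: evaluation of $Q$ and $Q'$ at $2$}

Let $c_i$ be the coefficient of degree $i$ in the table
of~\cite[App.~B]{jkz}. Put $u_{121}=v_{121}=0$ and
$$
u_i=c_i+2u_{i+1},\qquad v_i=u_i+2v_{i+1}\qquad(i=120,119,\ldots,0),
$$
so that $Q(2)=u_0$ and $Q'(2)=v_1$. As checkpoints, here are the last
twelve digits of some of these integers, all of them positive.
$$
\begin{array}{c|c|c}
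i & u_i & v_i\\ \hline
100 & \ldots 060635579856 & \ldots 333274957616\\
80  & \ldots 885088208046 & \ldots 553841308014\\
60  & \ldots 571306873762 & \ldots 858606338826\\
40  & \ldots 319682086364 & \ldots 578745766556\\
20  & \ldots 753852750300 & \ldots 615341808940
\end{array}
$$
The numbers entering the last step are
\begin{align*}
c_0&=\scriptstyle 365587894983967922854560421106658794835269162025801581455381270108994772086354097689969,\\
u_1&=\scriptstyle -182793947491983961427280210553329397417634581012900790727690635054385435669384137240384,\\
v_2&=\scriptstyle 91396973745991980713640105276664698708817290506450395363845314066575139651944860267384,
\end{align*}
and they give
\begin{align*}
Q(2)&=c_0+2u_1=223900747585823209201=1103\cdot 202992518210175167,\\
Q'(2)&=u_1+2v_2=-6921235156365494416705616 .
\end{align*}
Finally, $-Q'(2)\equiv 582\pmod{p}$ and
$-Q'(2)=34096011\,q+22553661610746779$, where the remainder lies
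strictly between $0$ and $q$. This establishes~\eqref{eq-values}.

\begin{thebibliography}{9}

\bibitem{bourbaki}
N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6},
Hermann, 1968.

\bibitem{jkz}
F. Jouve, E. Kowalski and D. Zywina, \emph{An explicit integral
polynomial whose splitting field has Galois group $W(\Ee_8)$},
J. Th\'eor. Nombres Bordeaux 20 (2008), 761--782. Numbering refers to
arXiv:0801.1733.

\bibitem{osada}
H. Osada, \emph{The Galois groups of the polynomials $X^n+aX^l+b$},
J. Number Theory 25 (1987), 230--238.

\bibitem{serre}
J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem{shioda}
T. Shioda, \emph{Some explicit integral polynomials with Galois group
$W(E_8)$}, Proc. Japan Acad. Ser. A Math. Sci. 85 (2009), 118--121.

\bibitem{springer}
T. A. Springer, \emph{Linear algebraic groups}, 2nd ed., Progr. Math.
9, Birkh\"auser, 1998.

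\bibitem{steinberg}
R. Steinberg, \emph{Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc. 80, 1968.

\bibitem{vz}
A. V\'arilly-Alvarado and D. Zywina, \emph{Arithmetic $E_8$ lattices
with maximal Galois action}, arXiv:0803.3063.

\bibitem{wachs}
D. Wachs, \emph{Frobenius in $W(E_8)$ for $y^2=x^3+x+D(t)$ over
$\mathbb{F}_q(t)$: ranks, Tate--Shafarevich groups and trace
statistics}, arXiv:2603.13802.

\end{thebibliography}

\end{document}
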